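\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\AL}{{\rm AL}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\epi}{epi}

\begin{document}
\baselineskip=15pt

\title[Optimal homogenization with $u/\ep$-periodic Hamiltonians]
{Optimal homogenization for all convex coercive\\ $u/\ep$-periodic Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

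\keywords{Homogenization; Hamilton--Jacobi equations; convex Hamiltonians; optimal convergence rates; Lipschitz estimates}
\subjclass[2020]{35B27, 35B40, 49L25}

\begin{abstract}
We prove the homogenization rate $O(\ep)$, uniformly in time, for the minimal viscosity solution of $u_t+H(x/\ep,t/\ep,u/\ep,Du)=0$, assuming only that $H$ is continuous, periodic, and convex and coercive in the gradient. This removes the superlinearity, the Lipschitz dependence on the unknown and the time independence required by Mitake, Ni and Tran. The constant is explicit and of order $n^{3/2}$ in dimension $n$, and we show that this order is optimal. For time-independent $H$, a sharp Osgood condition extends the estimate to every continuous solution. Finally, under the hypotheses of Mitake, Ni and Tran, we prove that the solutions are Lipschitz continuous uniformly in $\ep$ and in time, which they had left open.
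\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit $\ep\to0$ in the Cauchy problem
\begin{equation}\label{e}
\begin{cases}
u^\ep_t+H(\frac{x}{\ep},\frac{t}{\ep},\frac{u^\ep}{\ep},Du^\ep)=0\quad&\text{for } x\in\R^n,\ t>0,\\
u^\ep(x,0)=\varphi(x)&\text{for } x\in\R^n.
\end{cases}
\end{equation}
Our standing assumptions on $H=H(y,s,r,p)$ and $\varphi$ are the following.
\begin{itemize}
\item[(H1)] $H\in C(\R^{n+2}\times\R^n)$, and $H$ is $\Z^{n+2}$-periodic in $(y,s,r)$.
\item[(H2)] $H$ is convex in $p$.
\item[(H3)] There are $a,b>0$ such that $H(y,s,r,p)\ge a|p|-b$ everywhere.
\item[(H4)] $\varphi\in C(\R^n)$ has at most linear growth.
\end{itemize}
Given (H1) and (H2), condition (H3) is equivalent to the coercivity of $H$ in $p$. For $R\ge0$ we put
\[
M_R:=\max\{H(y,s,r,p)\mid (y,s,r)\in\R^{n+2},\ |p|\le R\}.
\]
Let $\AL$ be the class of functions $W$ on $\R^n\times[0,\infty)$ such that $|W|/(1+|x|)$ is bounded on every strip $\R^n\times[0,T]$. By a \emph{solution} of \eqref{e} we mean a viscosity solution in the sense of Ishii \cite{I}: a function $W\in\AL$ whose upper and lower semicontinuous envelopes $W^*$ and $W_*$ are a subsolution and a supersolution, respectively, and are equal to $\varphi$ at $t=0$. A solution is \emph{minimal} if it lies below all the others.

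Equations of this form were introduced by Imbert and Monneau \cite{IM} in connection with dislocation dynamics. Homogenization was proved in \cite{IM,B} for coercive, possibly nonconvex Hamiltonians which are globally Lipschitz in $r$ and $p$ and suitably regular in $y$. In that setting Achdou and Patrizi \cite{AP} obtained the rate $O(e^T\ep^{1/3})$ on $[0,T]$. For convex Hamiltonians, the optimal rate $O(\ep)$ is due to Tran and Yu \cite{TY} when $H=H(y,p)$, and to Nguyen-Tien \cite{NT} when $H=H(y,s,p)$ is comparable to a power $|p|^m$ with $m>1$. See also \cite{N} for ordinary differential equations and \cite{J} for a viscous problem.

The closest work to ours, and the strongest result we know for Hamiltonians depending on $r$, is that of Mitake, Ni and Tran \cite[Theorem 1.1]{MNT}. They prove the rate $O(\ep)$ for Lipschitz $\varphi$ under (H1), (H2) and three further conditions:
\begin{equation}\label{MNT}
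\begin{gathered}
H \text{ is independent of } s,\qquad H\text{ is superlinear in }p,\\
|H(y,r,p)-H(y,r',p)|\le K|r-r'|\quad\text{for all }y,r,r',p.
\end{gathered}
\end{equation}
These exclude every Hamiltonian in the class of \cite{IM}, for instance $c(y)|p|+f(r)$. They also exclude the dislocation Hamiltonian $(c(y)-g(r))|p|$, which has to be modified for large $|p|$ in \cite[Appendix B]{MNT}. Our first theorem shows that none of the three conditions is needed.

\begin{thm}\label{thm1}
Assume {\rm(H1)--(H4)}, and set $\theta:=2+\sqrt n/a$. For each $\ep>0$, problem \eqref{e} has a minimal solution $u^\ep$. There is a convex and coercive function $\ol H:\R^n\to\R$, depending only on $H$, such that the Hopf--Lax solution $u$ of
\begin{equation}\label{e0}
u_t+\ol H(Du)=0\quad\text{in }\R^n\times(0,\infty),\qquad u(\cdot,0)=\varphi
\end{equation}
satisfies, for all $(x,t)\in\R^n\times[0,\infty)$,
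\begin{equation}\label{shift}
\begin{aligned}
u(x,t+\theta\ep)&\le u^\ep(x,t)+(1+b\theta)\ep,\\
u^\ep(x,t+(n+2)\theta\ep)&\le u(x,t)+(n+2)(1+b\theta)\ep.
\end{aligned}
\end{equation}
If $\varphi$ is $\ell$-Lipschitz, then with $\Gamma:=1+(M_\ell+b)\theta$ we have
\begin{equation}\label{rate}
-\Gamma\ep\le u^\ep-u\le(n+2)\Gamma\ep\qquad\text{on }\R^n\times[0,\infty).
\end{equation}
\end{thm}

Whenever \eqref{e} has a unique solution, as under \eqref{MNT}, that solution is $u^\ep$. No modulus of continuity of $H$ enters the estimates, and the constants in \eqref{shift} do not depend on $\varphi$ at all.

Convexity cannot be dropped. Cooperman \cite{C} constructed coercive Hamiltonians $H(y,p)$ with an error of order at least $\ep^{1/2}$; see \cite[Section 1.1]{LWZ} for an account of recent lower bounds of order $\ep^{1/3}$. Coercivity cannot be dropped either, but it can be weakened to controllability (Theorem \ref{thm:control}).

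The constant in \eqref{rate} has the correct order of growth in the dimension, already for mechanical Hamiltonians.

\begin{thm}\label{thm2}
For each $n\ge50$ there is a smooth $\Z^n$-periodic function $V:\R^n\to[0,1]$ such that, for $H=\frac12|p|^2-V(y)$, $\varphi(x)=|x|$ and all $\ep>0$,
\[
\tfrac17\,n^{3/2}\,\ep\le\sup_{\R^n\times[0,\infty)}(u^\ep-u)\le(n+2)(5+2\sqrt n)\,\ep .
\]
\end{thm}

The upper bound here is \eqref{rate}. The lower bound comes from a high-dimensional version of Hedlund's example \cite{H}. For quantitative estimates in the related but different setting of $\Z^n$-periodic metrics, see \cite{CS,KS}.

Let us explain the proof of Theorem \ref{thm1}. The method of \cite{TY,NT,MNT} is to cut an optimal curve by Burago's lemma \cite{Bu}, translate the pieces, and reconnect them; in \cite{MNT} the value of the unknown is included among the coordinates. The time spent on the connections is then recovered by running faster along part of the curve. If $H$ grows linearly, velocities are bounded and this last step is impossible. Nor can $H$ be modified for large $p$, since $Du^\ep$ may be exponentially large (Example \ref{ex:lip}).

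We keep the cutting but never recover the lost time. We regard the equation as a periodic field of convex cones in $(x,t,r)$-space, and show that the set reachable from a point lies between two translates of a single convex cone. Lost time then becomes the shift in \eqref{shift}. For smooth Lorentzian metrics, the analogous bounded-distance theorem is due to Suhr \cite{S}, who also uses Burago's method. The passage from cones to solutions requires no comparison principle. It uses viability theory, in the spirit of Frankowska \cite{F}.

\smallskip
Next, we ask when the word ``minimal'' can be removed from Theorem \ref{thm1}. Consider the condition
\begin{itemize}
\item[(H5)] $H$ is independent of $s$, and for each $R>0$ there is a continuous nondecreasing function $\omega_R$, positive on $(0,\infty)$, with $\int_0^1dz/\omega_R(z)=\infty$ and
\[
|H(y,r,p)-H(y,r',p)|\le\omega_R(|r-r'|)\quad\text{for all }y,r,r'\text{ and }|p|\le R.
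\]
\end{itemize}
It holds for every time-independent $H$ that is locally Lipschitz in $r$, however fast the Lipschitz constant grows with $|p|$.

\begin{thm}\label{thm3}
Assume {\rm(H1)--(H5)}.
\begin{itemize}
\item[(i)] Every continuous solution of \eqref{e} is equal to $u^\ep$.
\item[(ii)] If $H$ is superlinear in $p$ and $\varphi$ is $\ell$-Lipschitz, then \eqref{rate} holds for every solution of \eqref{e}, continuous or not.
\end{itemize}
\end{thm}

Examples \ref{ex:osgood} and \ref{ex:shock} show that, without the Osgood condition, or for discontinuous solutions without superlinearity, different solutions of \eqref{e} can have different limits. We do not give a uniqueness criterion for time-dependent $H$.

\smallskip
Finally, we turn to regularity. It is left open in \cite{MNT} whether the functions $u^\ep$ are equi-Lipschitz under \eqref{MNT}, even locally in time. Uniform H\"older estimates for $u^\ep$ and for the correctors are proved there under additional growth conditions \cite[Theorems 1.3 and 1.4]{MNT}, and a Lipschitz bound is known for smooth strictly convex Hamiltonians on compact manifolds \cite{NWY}. We answer the question affirmatively, under a weaker hypothesis. Let $L(y,s,r,v):=\sup_p\{p\cdot v-H(y,s,r,p)\}$, and consider
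\begin{itemize}
\item[(H6)] $H$ is superlinear in $p$, uniformly in $(y,s,r)$, and for some $K>0$,
\[
|L(y,s,r,v)-L(y,s',r',v)|\le K(|s-s'|+|r-r'|)(1+|L(y,s,r,v)|).
\]
\end{itemize}
This follows from \eqref{MNT}. It also holds for $c(y,s,r)|p|^m$ with $m>1$, if $c>0$ is Lipschitz in $(s,r)$.

\begin{thm}\label{thm4}
Assume {\rm(H1)--(H3)} and {\rm(H6)}, and let $\varphi$ be $\ell$-Lipschitz. There is $C>0$, depending only on $H$ and $\ell$, such that
\[
|u^\ep(x,t)-u^\ep(x',t')|\le C(|x-x'|+|t-t'|)
\]
for all $\ep>0$, $x,x'\in\R^n$ and $t,t'\ge0$. Moreover, for each $p\in\R^n$ the cell problem
\begin{equation}\label{cell}
\chi_s+H(y,s,p\cdot y+\chi-\ol H(p)s,p+D\chi)=\ol H(p)\quad\text{in }\R^n\times\R
\end{equation}
has a bounded, globally Lipschitz solution $\chi$.
\end{thm}

The proof combines \eqref{rate} with the time reparametrization that is classical in the regularity theory of autonomous variational problems; see \cite{DF}. The theorem fails without superlinearity (Example \ref{ex:lip}).

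\bigskip
\noindent\textbf{Organization of the paper.}
Section \ref{sec:min} constructs the minimal solution, and Section \ref{sec:proof} proves Theorem \ref{thm1}. Section \ref{sec:opt} contains the proof of Theorem \ref{thm2}, the extension to noncoercive Hamiltonians, and the dislocation model. Theorems \ref{thm3} and \ref{thm4} are proved in Section \ref{sec:reg}, together with the counterexamples.

A function $W$ solves \eqref{e} if and only if $\ep^{-1}W(\ep\,\cdot,\ep\,\cdot)$ solves it with $\ep=1$ and initial datum $\ep^{-1}\varphi(\ep\,\cdot)$. This scaling preserves \eqref{e0} and Lipschitz constants. We therefore take $\ep=1$ in all proofs.

\section{Admissible curves and minimal solutions}\label{sec:min}

In this section we assume only (H1), (H2) and (H4). We write points of $\R^{n+2}$ as $X=(x,t,r)$ and vectors as $Z=(v,\tau,w)$. Define
\begin{equation}\label{cone}
\cC(X):=\{(v,\tau,w)\mid \tau\ge0,\ \ p\cdot v-\tau H(X,p)\le w\ \text{ for all }p\in\R^n\}.
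\end{equation}
This is a closed convex cone, and the map $X\mapsto\cC(X)$ is periodic and has a closed graph. A vector with $\tau>0$ belongs to $\cC(X)$ if and only if $w\ge\tau L(X,v/\tau)$, where $L$ may take the value $+\infty$. The elements with $\tau=0$ are the \emph{vertical} vectors $(0,0,w)$, $w\ge0$. Every $Z\in\cC(X)$ satisfies
\begin{equation}\label{super}
R|v|\le w+M_R\tau\qquad\text{for all }R\ge0.
\end{equation}
Let $\mu$ be the maximum of $|H|$ for $|p|\le1$, and set $\lambda(Z):=w+(2\mu+1)\tau$. By \eqref{super} with $R=1$,
\begin{equation}\label{lambda}
\lambda(Z)\ge\max\{|v|+(\mu+1)\tau,\ |w|\}\ge\tfrac12|Z|\qquad\text{for }Z\in\cC(X).
\end{equation}

A Lipschitz curve $X:[0,\sigma_0]\to\R^{n+2}$ is \emph{admissible} if $\dot X(\sigma)\in\cC(X(\sigma))$ for a.e.\ $\sigma$. Its \emph{displacement} is $X(\sigma_0)-X(0)$, and $\cD$ denotes the set of all displacements of admissible curves. Admissibility is preserved by restriction, concatenation and integer translation. The elements of $\cD$ satisfy \eqref{super}. By \eqref{lambda}, an admissible curve can be reparametrized so that $\lambda(\dot X)=1$ a.e.; we then call it \emph{normalized}.

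\begin{lem}\label{lem:closed}
The set of pairs $(X(0),X(\sigma_0))$ of endpoints of admissible curves is closed, and so is $\cD$.
\end{lem}

\begin{proof}
Take admissible curves with convergent endpoints, parametrized on $[0,1]$ with $\lambda(\dot X)$ constant. By \eqref{lambda} they are equi-Lipschitz. Along a subsequence they converge uniformly, and their derivatives converge weakly-$*$ in $L^\infty$. For each rational $p$, the inequalities $\dot t\ge0$ and $p\cdot\dot x-\dot t\,H(X,p)\le\dot r$ pass to the limit, so the limit curve is admissible. For $\cD$, first translate the initial points into $[0,1]^{n+2}$.
\end{proof}

We define the value function by
\begin{equation}\label{U}
U(x,t):=\inf\left\{r\ \middle|\ \begin{array}{l}\text{for some $y\in\R^n$, an admissible curve}\\ \text{goes from $(y,0,\varphi(y))$ to $(x,t,r)$}\end{array}\right\}.
\end{equation}

We shall use the viability theorem in the following form \cite[Chapter 4, Section 2]{CLSW}. Let $S\subset\R^d$ be closed, and let $F$ be a bounded set-valued map on $\R^d$ with closed graph and nonempty convex values. Suppose that $\min_{Z\in F(X)}\nu\cdot Z\le0$ for each $X\in S$ and each proximal normal $\nu$ to $S$ at $X$. Then every point of $S$ is the initial point of a solution of $\dot X\in F(X)$ which stays in $S$ for all positive times.

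\begin{prop}\label{prop:min}
The function $U$ is lower semicontinuous, the infimum in \eqref{U} is attained, and $U$ is the minimal solution of \eqref{e} with $\ep=1$. An admissible curve that starts in $\epi U:=\{(x,t,r)\mid t\ge0,\ r\ge U(x,t)\}$ stays in $\epi U$. If $\varphi$ is $\ell$-Lipschitz, then
\begin{equation}\label{short}
|U(x,t)-\varphi(x)|\le Ct,\qquad C=\max_{X,\,|p|\le\ell}|H(X,p)|.
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1: the epigraph.} Suppose $|\varphi(y)|\le A(1+|y|)$. If $(x,t,r)$ is reached from $(y,0,\varphi(y))$, then \eqref{super} gives
\[
r\ge-A(1+|x|)+|x-y|-M_{A+1}t.
\]
This bounds $U$ from below as required in $\AL$, and it bounds $y$ in terms of $(x,t,r)$. By Lemma \ref{lem:closed}, the set of points reached from the graph of $\varphi$ is closed. Since vertical segments are admissible, this set is $\epi U$. Thus $U$ is lower semicontinuous, the infimum is attained when finite, and $U(\cdot,0)=\varphi$. The invariance of $\epi U$ follows by concatenation.

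\smallskip\noindent
\textbf{Step 2: minimality.} Let $W\in\AL$ be a lower semicontinuous supersolution with $W(\cdot,0)\ge\varphi$. We claim that $U\le W$. Put $S:=\epi W$ and
\[
F(X):=\begin{cases}\{-Z\mid Z\in\cC(X),\ \lambda(Z)=1\}&\text{if }t>0,\\ \{-Z\mid Z\in\cC(X),\ \lambda(Z)\le1\}&\text{if }t\le0.\end{cases}
\]
This map is bounded and has closed graph and nonempty convex values. Let $\nu$ be a proximal normal to $S$ at $X$. We need an element of $F(X)$ having nonpositive product with $\nu$. If $t=0$, take $0$. If $t>0$, the last component of $\nu$ is nonpositive, and if it vanishes we take $(0,0,-1)$. Otherwise we may assume $\nu=(p,q,-1)$. Then $r=W(x,t)$ and $(p,q)$ is a subgradient of $W$ at $(x,t)$, so $q+H(X,p)\ge0$. Choose $v\in\partial_pH(X,p)$. The vector $Z=(v,1,p\cdot v-H(X,p))$ lies in $\cC(X)$, and $\nu\cdot Z=q+H(X,p)\ge0$. We take $-Z/\lambda(Z)$.

Fix $(x,t)$ with $t>0$. The viability theorem gives a trajectory $(x(\sigma),t(\sigma),r(\sigma))$ of $F$ in $S$ starting at $(x,t,W(x,t))$. Suppose that $t(\sigma)>0$ for all $\sigma$. Then $\lambda(X(0)-X(\sigma))=\sigma$ forces $r(\sigma)\to-\infty$. On the other hand, for some $C>0$,
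\[
r(\sigma)\ge-C(1+|x(\sigma)|),\qquad 2C|x(\sigma)-x|\le r(0)-r(\sigma)+|M_{2C}|t,
\]
by $W\in\AL$ and \eqref{super}. These inequalities bound $r(\sigma)$ from below, a contradiction. So the trajectory reaches a point $(y,0,r')$ with $r'\ge\varphi(y)$. Reversing it and adding an initial vertical segment, we obtain $U(x,t)\le W(x,t)$.

\smallskip\noindent
\textbf{Step 3: the initial condition.} If $\psi\ge\varphi$ is $\ell$-Lipschitz and $C$ is as in \eqref{short}, then $\psi+Ct$ is a supersolution, so $U\le\psi+Ct$. For any $x_0$ and $\delta>0$ we can take $\psi=\varphi(x_0)+\delta+\ell|x-x_0|$ with $\ell$ large. Hence $U\in\AL$ and $U^*(\cdot,0)=\varphi$. For Lipschitz $\varphi$, the choice $\psi=\varphi$ gives the upper bound in \eqref{short}, and \eqref{super} gives the lower bound.

\smallskip\noindent
\textbf{Step 4: $U$ is a supersolution.} Let a $C^1$ function $\phi$ touch $U$ from below at $(x_0,t_0)$, where $t_0>0$. Take a normalized curve from the graph of $\varphi$ to $X_0=(x_0,t_0,U(x_0,t_0))$. Along a sequence $h\downarrow0$, the quotients $(X_0-X(\sigma_0-h))/h$ converge to a vector $Z=(v,\tau,w)$. By the continuity of $H$, we have $Z\in\cC(X_0)$ and $\lambda(Z)=1$. Since the curve lies in $\epi U$,
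\[
D\phi\cdot v-\tau H(X_0,D\phi)\le w\le D\phi\cdot v+\tau\phi_t\qquad\text{at }(x_0,t_0).
\]
If $\tau=0$, then $Z=(0,0,1)$, which violates the second inequality. So $\tau>0$, and $\phi_t+H(X_0,D\phi)\ge0$.

\smallskip\noindent
\textbf{Step 5: $U^*$ is a subsolution.} This is Perron's argument \cite{I}. Otherwise, a $C^1$ function $\phi$ touches $U^*$ strictly from above at a point where $\phi_t+H(x,t,\phi,D\phi)>0$. Choose a small ball $B$ about this point and then a small $\delta>0$, so that $\phi-\delta$ is a classical supersolution in $B$ and exceeds $U^*$ near $\partial B$. Replacing $U$ by $\min\{U,\phi-\delta\}$ in $B$ gives a lower semicontinuous supersolution which is smaller than $U$ somewhere. This contradicts Step 2.

Thus $U$ is a solution. For any other solution $W$, Step 2 gives $U\le W_*\le W$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:proof}

We first work under (H1), (H2) and the following controllability condition.
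\begin{itemize}
\item[(C)] There is a compact convex set $E\subset\R^{n+2}$, with $0\in E$, such that for all $X,Y\in\R^{n+2}$ some admissible curve with displacement in $E$ goes from $X$ to a point of $Y+\Z^{n+2}$.
\end{itemize}
We call these curves \emph{connectors}. Let $\cP$ be the set of points of $\Z^{n+2}$ that can be reached from the origin by an admissible curve. It contains $0$ and is closed under addition. Hence
\[
\cK:=\ol{\{Z/N\mid Z\in\cP,\ N\in\N\}}
\]
is a closed convex cone. We need the following result of Burago \cite[Lemma 2]{Bu}; see also \cite[Lemma 2.1]{TY}.

\begin{lem}\label{lem:burago}
For every continuous $\xi:[0,1]\to\R^d$ there are $k\le\frac{d+1}2$ nonoverlapping intervals $[a_i,b_i]\subset[0,1]$ such that $\sum_{i=1}^k(\xi(b_i)-\xi(a_i))=\frac12(\xi(1)-\xi(0))$.
\end{lem}

\begin{prop}\label{prop:cone}
Assume {\rm(H1)}, {\rm(H2)} and {\rm(C)}.
\begin{itemize}
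\item[(i)] For every $Z\in\cD$ there is $e\in E$ with $Z+e\in\cK$.
\item[(ii)] For every $Z\in\cK$ and $X\in\R^{n+2}$ there are an admissible curve starting at $X$ and an admissible curve ending at $X$, each with displacement in $Z+(n+2)E$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Take a curve with displacement $Z$, and append a connector leading to an integer translate of its initial point. The new curve has displacement $Z+e\in\Z^{n+2}$ with $e\in E$, so $N$ translates of it can be concatenated. Adding a connector at each end, we find $N(Z+e)+e'+e''\in\cP$ with $e',e''\in E$. Divide by $N$ and let $N\to\infty$.

(ii) Let $Z'\in\cD$, and apply Lemma \ref{lem:burago} with $d=n+2$ to a curve with displacement $Z'$. Integer translates of the resulting $k$ arcs can be joined by $k-1\le\frac{n+1}2$ connectors. As $E$ is convex and contains $0$, it follows that $\cD$ meets $\frac12Z'+\frac{n+1}2E$. Since $\frac12(n+1)E+\frac{n+1}2E=(n+1)E$, induction shows that
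\[
\cD\cap\big(2^{-j}Z'+(n+1)E\big)\ne\emptyset\qquad\text{for all }j\ge0.
\]
The vectors $2^{-j}Z'$ with $Z'\in\cP$ are dense in $\cK$, because $2^{-j}\lfloor2^j/N\rfloor Z'\to Z'/N$. Since $\cD$ is closed and $E$ is compact, $\cD$ meets $Z+(n+1)E$ for every $Z\in\cK$. One more connector and an integer translation allow us to prescribe either endpoint.
\end{proof}

In particular, $\cK$ is the only closed cone at finite Hausdorff distance from $\cD$, and
\begin{equation}\label{ray}
NZ\in\cD\ \text{ for all }N\in\N\quad\Longrightarrow\quad Z\in\cK.
\end{equation}
We define the effective Lagrangian and Hamiltonian by
\[
\ol L(v):=\inf\{w\mid(v,1,w)\in\cK\},\qquad \ol H(p):=\sup_{v\in\R^n}\{p\cdot v-\ol L(v)\}.
\]

\begin{lem}\label{lem:eff}
Assume {\rm(H1)}, {\rm(H2)}, {\rm(H4)} and {\rm(C)}. Then $\ol H$ is finite and convex, and the minimal solution of \eqref{e0} is the Hopf--Lax function
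\begin{equation}\label{HL}
u(x,t)=\min\{\varphi(x-v)+w\mid(v,t,w)\in\cK\}=\min_{y\in\R^n}\Big\{\varphi(y)+t\ol L\Big(\frac{x-y}t\Big)\Big\},
\end{equation}
the last expression being for $t>0$. If $\varphi$ is $\ell$-Lipschitz, then $u$ is $\ell$-Lipschitz in $x$, it is Lipschitz in $t$ with a constant depending only on $H$ and $\ell$, and
\begin{equation}\label{back}
u(x,t)\le u(x,t+h)+M_\ell h\qquad\text{for }t,h\ge0.
\end{equation}
\end{lem}

\begin{proof}
The cone $\cK$ contains $(0,0,1)$. It also contains a vector $(v_0,1,w_0)$, since a connector from $0$ to $(0,\frac12,0)+\Z^{n+2}$, followed by a connector to $\Z^{n+2}$, gives an element of $\cP$ with $\tau>0$. From $\cD$ it inherits the inequalities $\tau\ge0$ and $p\cdot v-\tau\max_XH(X,p)\le w$, and hence \eqref{super}. Therefore $\ol L$ is convex, lower semicontinuous and proper, and $-\infty<\ol H(p)\le\max_XH(X,p)$. By convex duality, $\cK$ is the cone \eqref{cone} of the Hamiltonian $\ol H$. The displacements of admissible curves for $\ol H$ are thus exactly the elements of $\cK$, and Proposition \ref{prop:min} applied to $\ol H$ gives \eqref{HL}.

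Let $\varphi$ be $\ell$-Lipschitz. The Lipschitz bound in $x$ is clear from \eqref{HL}. Let $Z$ be optimal for $u(x,t+h)$, and split it as $Z=\frac t{t+h}Z+(v,h,w)$. Both terms are in $\cK$, so by \eqref{super},
\[
u(x,t)\le u(x,t+h)-w+\ell|v|\le u(x,t+h)+M_\ell h.
\]
Finally, adding $h(v_0,1,w_0)$ to a vector optimal for $u(x,t)$ gives $u(x,t+h)\le u(x,t)+(w_0+\ell|v_0|)h$.
\end{proof}

We now bring in coercivity. Under (H3), every cone $\cC(X)$ contains
\[
\cC_0:=\{(v,\tau,w)\mid|v|\le a\tau,\ w\ge b\tau\}.
\]
Thus every segment with displacement in $\cC_0$ is admissible.

\begin{lem}\label{lem:conn}
Assume {\rm(H1)--(H3)}, and set $Z_*:=(0,\theta,1+b\theta)$. Then {\rm(C)} holds with
\[
E=\{(v,\tau,w)\mid|v|\le a\tau,\ \tau\le\theta/2,\ 0\le w-b\tau\le1\},
\]
and $Z_*-E\subset\cC_0\subset\cK$.
\end{lem}

\begin{proof}
Given $X$ and $Y$, choose successively $v\in[-\frac12,\frac12]^n$, $\tau\in[\frac\theta2-1,\frac\theta2]$ and $w\in[b\tau,b\tau+1]$ so that $X+(v,\tau,w)\in Y+\Z^{n+2}$. Then $|v|\le\frac{\sqrt n}2=a(\frac\theta2-1)\le a\tau$. Hence $(v,\tau,w)\in E\subset\cC_0$, and the segment is a connector. Every $(v,\tau,w)\in E$ satisfies $|v|\le a(\theta-\tau)$ and $1+b\theta-w\ge b(\theta-\tau)$, which means that $Z_*-E\subset\cC_0$. The last inclusion follows from \eqref{ray}.
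\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm1}}]
The minimal solution $U$ is given by Proposition \ref{prop:min}. The inclusion $\cC_0\subset\cK$ gives $\ol H(p)\ge a|p|-b$.

Choose $y$ such that $Z=(x-y,t,U(x,t)-\varphi(y))\in\cD$. By Proposition \ref{prop:cone}(i) and Lemma \ref{lem:conn}, for some $e\in E$,
\[
Z+Z_*=(Z+e)+(Z_*-e)\in\cK.
\]
By \eqref{HL}, this gives $u(x,t+\theta)\le U(x,t)+1+b\theta$.

Conversely, choose $y$ such that $Z=(x-y,t,u(x,t)-\varphi(y))\in\cK$. By Proposition \ref{prop:cone}(ii), an admissible curve starting at $(y,0,\varphi(y))$ has displacement $Z+(n+2)e$ for some $e\in E$. Append the admissible segment with displacement $(n+2)(Z_*-e)$. The curve now ends at $(x,t,u(x,t))+(n+2)Z_*$, which proves the second inequality in \eqref{shift}.

Now let $\varphi$ be $\ell$-Lipschitz. Together with \eqref{back}, the first inequality in \eqref{shift} gives $u\le U+\Gamma$, and the second gives $U(x,t)\le u(x,t)+(n+2)\Gamma$ for $t\ge(n+2)\theta$. For smaller $t$, use $(0,1,b)\in\cC_0$, \eqref{back} and $M_\ell+b\ge0$ to get
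\[
U(x,t)\le\varphi(x)+bt\le u(x,t)+(M_\ell+b)t\le u(x,t)+(n+2)\Gamma.\qedhere
\]
\end{proof}

\section{The optimal constant, noncoercive Hamiltonians, and dislocations}\label{sec:opt}

\subsection{Proof of Theorem \ref{thm2}}
We build $n$ families of lines, one in each coordinate direction, along which travel is cheap. A curve going far in the diagonal direction must use all the families, and each change of family costs about $\sqrt n$.

Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis, and put
\[
\cL_i:=\Big(\frac in,\frac{2i}n,\dots,\frac{ni}n\Big)+\R\mathbf e_i+\Z^n,\qquad i=1,\dots,n.
\]
For $i\ne j$ and $n\ge50$,
\begin{align*}
\dist(\cL_i,\cL_j)^2&=\sum_{k\ne i,j}\dist\Big(\frac{(i-j)k}n,\Z\Big)^2\\
&\ge\frac1{\pi^2}\sum_{k=1}^n\sin^2\frac{\pi(i-j)k}n-\frac12=\frac n{2\pi^2}-\frac12\ge\frac n{25}.
\end{align*}
In particular, any two of the lines making up $\bigcup_i\cL_i$ are at distance at least $1$. Let $N_i$ be the closed $\frac18$-neighborhood of $\cL_i$. Choose a smooth periodic $V:\R^n\to[0,1]$ with $V=0$ on $\bigcup_i\cL_i$ and $V=1$ outside $\bigcup_iN_i$. We may take $a=1$ and $b=\frac32$, and we have $\ell=1$ and $M_1=\frac12$. So $\Gamma=5+2\sqrt n$, and the upper bound follows from \eqref{rate}.

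Since $\varphi$ is invariant under our scaling, it suffices to prove the lower bound for $\ep=1$. Let $x=n^2(1,\dots,1)$. Motion along $\cL_i$ and \eqref{ray} give $\ol L(\beta\mathbf e_i)\le\beta^2/2$ for $\beta>0$. As $x/t$ is the average of the vectors $(n^3/t)\mathbf e_i$, convexity yields
\[
u(x,t)\le t\ol L(x/t)\le\frac{n^6}{2t}\longrightarrow0\qquad\text{as }t\to\infty.
\]
It remains to show that $U(x,t)\ge n^{3/2}/7$ for all $t>0$.

Let $\gamma$ be the spatial component of an admissible curve from $(y,0,|y|)$ to $(x,t,U(x,t))$, and let $\Lambda$ be the length of the part of $\gamma$ outside $\bigcup_iN_i$. Vectors in $\cC(X)$ satisfy $w\ge|v|\sqrt{2V}$, so $U(x,t)\ge|y|+\Lambda$.

Suppose first that $\gamma$ meets every $N_i$. For each of these sets except the first one met, the first visit is immediately preceded by an arc outside $\bigcup_iN_i$ that comes from a different $N_j$. These $n-1$ arcs are disjoint. Hence
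\[
\Lambda\ge(n-1)\Big(\frac{\sqrt n}5-\frac14\Big)\ge\frac{n^{3/2}}7.
\]

Suppose instead that $\gamma$ misses some $N_i$. On each line $l\subset\bigcup_{j\ne i}\cL_j$, the $i$-th coordinate has a constant value $l_i$. Let $\psi$ be equal to $1$ on $[0,\frac18]$, equal to $0$ on $[\frac14,\infty)$, and affine in between. Summing over these lines, define
\[
f(z):=z_i-\sum_l(z_i-l_i)\,\psi(\dist(z,l)).
\]
The terms of the sum have disjoint supports. Therefore $|f(z)-z_i|\le\frac14$, the function $f$ is $3$-Lipschitz, and it is constant on each component of $N_j$ for $j\ne i$. It follows that $n^2-|y|-\frac12\le f(x)-f(y)\le3\Lambda$. So $|y|+\Lambda\ge\frac13(n^2-\frac12)\ge n^{3/2}/7$ in this case too. \qed

\subsection{Noncoercive Hamiltonians}
Some substitute for (H3) is necessary. For $H=p_1\sin(2\pi y_2)$ and $\varphi=x_1$, the solutions $x_1-t\sin(2\pi x_2/\ep)$ do not converge. Controllability is enough.

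\begin{thm}\label{thm:control}
Assume {\rm(H1)}, {\rm(H2)} and {\rm(C)}, and let $\varphi$ be $\ell$-Lipschitz. Then the minimal solution of \eqref{e} satisfies $|u^\ep-u|\le C\ep$ on $\R^n\times[0,\infty)$, where $u$ is given by \eqref{HL} and $C$ depends only on $H$ and $\ell$.
\end{thm}

\begin{proof}
Choose $\rho>0$ with $|e|\le\rho$ for all $e\in(n+2)E$. Apply Proposition \ref{prop:cone}(i) to an optimal curve for $U(x,t)$. It gives $u(x+v,t+\tau)\le U(x,t)+w$ for some $(v,\tau,w)\in E$ with $t+\tau\ge0$. Since $u$ is Lipschitz, $u\le U+C$.

The reverse bound for $t\le\rho$ follows from \eqref{short} and \eqref{back}. For $t>\rho$, choose $y$ with $(x-y,t-\rho,u(x,t-\rho)-\varphi(y))\in\cK$. For any $C'>0$, Proposition \ref{prop:cone}(ii) gives an admissible curve which ends at $(x,t,u(x,t-\rho)+C')$ and starts within distance $\rho$ of $(y,\rho,\varphi(y)+C')$. By \eqref{short}, its initial point is in $\epi U$ once $C'$ is large in terms of $H$ and $\ell$. Hence $U(x,t)\le u(x,t-\rho)+C'\le u(x,t)+C$.
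\end{proof}

For example, let $H=|\Sigma(y)^{\mathsf T}p|-f(y,s,r)$, where $f$ is continuous and periodic and $\Sigma$ is a smooth periodic matrix whose columns are bracket generating. By the Chow--Rashevskii theorem, any two points of $\R^n/\Z^n$ can be joined in bounded time. Waiting and a vertical segment then adjust $t$ and $r$, so (C) holds.

\subsection{Further discussions}\label{ssec:disl}
The local dislocation model derived in \cite[Appendix B]{MNT} has the Hamiltonian $H=(c(y)-g(r))|p|$, with $c$ and $g$ continuous and periodic and $\min c>\max g$. Theorem \ref{thm1} applies to it with no modification for large $|p|$. Moreover, $\ol H$ is the classical effective Hamiltonian of
\[
H_*(y,p):=(c(y)-\min g)|p|.
\]
Indeed, the cones of $H$ are $\{|v|\le(c(x)-g(r))\tau,\ w\ge0\}$, so curves admissible for $H$ are admissible for $H_*$. Conversely, given a curve admissible for $H_*$, follow its $(x,t)$-component at a constant height $r$ minimizing $g$, and finish with a vertical segment. This gives a curve admissible for $H$ with the same displacement. Thus $H$ and $H_*$ have the same set $\cD$, and hence the same cone $\cK$.

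\section{Proofs of Theorems \ref{thm3}--\ref{thm4}}\label{sec:reg}

\subsection{Other solutions}
Call an admissible curve \emph{robust} if there is $\rho>0$ such that, for a.e.\ $\sigma$, we have $\dot X(\sigma)\in\cC(Y)$ whenever $|Y-X(\sigma)|\le\rho$. A similar notion is used for continuous Lorentzian metrics in \cite{CG}. We show that robust curves bound subsolutions from above, and that under (H5) they approximate all admissible curves.

\begin{lem}\label{lem:robust}
Let $W\in\AL$ be an upper semicontinuous subsolution. Assume that $W$ is continuous or that $H$ is superlinear. Then a robust curve starting in the set $\{t\ge0,\ r>W(x,t)\}$ ends in this set.
\end{lem}

\begin{proof}
Cut the curve into arcs of diameter at most $\rho/2$. By convexity, the chord of each arc belongs to $\cC(Y)$ for all $Y$ within $\rho/2$ of that chord. It suffices to treat one chord, and vertical ones are trivial. So consider a segment $(x(t),t,r(t))$, $t_0\le t\le t_1$, with constant derivative $(v,1,w)$. Extend it affinely to $t\ge t_0$, and put $f(t):=W(x(t),t)-r(t)$. This function is upper semicontinuous, and $f(t_0)<0$.

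Suppose that $\psi\in C^1$ and $f-\psi$ has a strict local maximum at $\bar t>t_0$. By the usual penalization argument, the function $W(x,t)-r(t)-\psi(t)-j|x-x(t)|^2$ has local maxima at points $(x_j,t_j)$ such that
\[
Y_j:=(x_j,t_j,W(x_j,t_j))\longrightarrow(x(\bar t),\bar t,r(\bar t)+f(\bar t))\qquad\text{as }j\to\infty.
\]
With $p_j=2j(x_j-x(t_j))$, the subsolution inequality gives
\[
\psi'(t_j)\le p_j\cdot v-H(Y_j,p_j)-w\le L(Y_j,v)-w.
\]
Hence $f'\le0$ in the viscosity sense at those points of $(t_0,t_1)$ where $|f|<\rho/2$. If $H$ is superlinear, then also $f'\le\sup_YL(Y,v)-w<\infty$ on all of $(t_0,\infty)$. So under either assumption of the lemma,
\begin{equation}\label{nojump}
f(t)\le\liminf_{s\uparrow t}f(s)\qquad\text{for }t>t_0.
\end{equation}

Fix $\beta$ with $\max\{f(t_0),-\rho/2\}<\beta<0$. Let $t_*\in(t_0,t_1]$ be maximal such that $f<0$ on $[t_0,t_*)$. The function $\max\{f,\beta\}$ is a viscosity subsolution of $g'\le0$ on $(t_0,t_*)$, so it is nonincreasing there. It equals $\beta$ near $t_0$. Thus $f\le\beta$ on $[t_0,t_*)$, and $f(t_*)\le\beta<0$ by \eqref{nojump}. Upper semicontinuity and the maximality of $t_*$ give $t_*=t_1$.
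\end{proof}

The difficulty in the next lemma is that (H5) gives no uniform control of $H$ for large $p$. We slow the curve down, by a variable amount, so that only bounded momenta matter.

\begin{lem}\label{lem:approx}
Assume {\rm(H1)--(H3)} and {\rm(H5)}. Suppose an admissible curve goes from $X_0$ to $(x,t,r)$, and let $\kappa>0$. Then there are $\eta_0>0$ and a robust curve from $X_0+(0,0,\eta_0)$ to a point $(x,t',r')$ with $t\le t'\le t+\kappa$ and $r'\le r+\kappa$.
\end{lem}

\begin{proof}
Let the curve $X$ be normalized on $[0,\sigma_0]$, with $\dot X=(v,\tau,w)$. Fix $\delta_0\in(0,1)$ with $\delta_0\sigma_0\le\kappa/2$. Put $R_0:=b/a$ and $B:=b+1/\delta_0$, and choose $R>R_0$ with $aR-b\ge M_{R_0}+B$. For a.e.\ $\sigma$, define
\[
g(p):=p\cdot v-\tau H(X,p)-w\le0,\qquad k:=-\max_{|p|\le R_0}g(p),\qquad\delta:=\min\{k/b,\delta_0\}.
\]
These are measurable in $\sigma$. We have $0\le k\le-g(0)\le w+\mu\tau\le1$, and therefore $\delta B\ge k$. Moreover,
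\begin{equation}\label{free}
g(p)-\delta H(X,p)\le0\qquad\text{for all }p.
\end{equation}
Indeed, the left side is at most $-k+\delta b$ if $|p|\le R_0$, while $H\ge0$ if $|p|\ge R_0$.

\smallskip\noindent
\textbf{Claim.} If $0<\zeta\le\frac16$ and $|H(Y,p)-H(X,p)|\le\zeta$ for all $|p|\le R$, then
\[
\big(v,\ \tau+\delta+6\zeta,\ w+(6b+3)\zeta\big)\in\cC(Y).
\]

To prove this, set $\tilde g(p):=p\cdot v-(\tau+\delta+6\zeta)H(Y,p)-w$. Since $\tau+\delta+6\zeta\le3$,
\[
\big|\tilde g(p)-g(p)+(\delta+6\zeta)H(X,p)\big|\le3\zeta\qquad\text{for }|p|\le R.
\]
By \eqref{free} and $H\ge-b$, we get $\tilde g(p)\le(6b+3)\zeta$ for $|p|\le R$. Choose $p_0$ with $|p_0|\le R_0$ and $g(p_0)=-k$. If $|p|=R$, then $H(X,p)-H(X,p_0)\ge B\ge1$, so
\[
\tilde g(p)-\tilde g(p_0)\le k-(\delta+6\zeta)B+6\zeta\le0.
\]
As $\tilde g$ is concave, it follows that $\tilde g(p)\le\tilde g(p_0)$ for all $|p|\ge R$. This proves the claim.

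\smallskip
Now let $\eta$ solve $\dot\eta=(12b+6)\omega_R(\eta)$ with $\eta(0)=\eta_0>0$, and put $\zeta(\sigma):=2\omega_R(\eta(\sigma))$. By the Osgood condition, $\eta$ and $\zeta$ tend to $0$ uniformly on $[0,\sigma_0]$ as $\eta_0\to0$. Fix $\eta_0$ so small that $\eta\le\kappa$, $\zeta\le\frac16$ and $6\zeta\sigma_0\le\kappa/2$. Define
\[
\tilde X(\sigma):=X(\sigma)+\Big(0,\ \int_0^\sigma(\delta+6\zeta)\,d\sigma',\ \eta(\sigma)\Big).
\]
Its derivative is the vector in the claim. Choose $\rho>0$ such that $|H(Y,p)-H(Y',p)|\le\omega_R(\eta_0)$ whenever $|Y-Y'|\le\rho$ and $|p|\le R$. If $|Y-\tilde X(\sigma)|\le\rho$, then (H5), including the independence of time, gives
\[
|H(Y,p)-H(X(\sigma),p)|\le\omega_R(\eta_0)+\omega_R(\eta(\sigma))\le\zeta(\sigma)\qquad\text{for }|p|\le R.
\]
By the claim, $\tilde X$ is robust. Its endpoints are as required.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm3}}]
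Let $W$ be a solution, so that $W\ge U$. In both cases Lemma \ref{lem:robust} applies to $W^*$. Let $0\le s<t$ and $0<\kappa<t-s$. Apply Lemma \ref{lem:approx} to an optimal curve for $U(x,s)$, and extend the resulting curve up to time $t$ in the direction $(0,1,b)\in\cC_0$. This produces a robust curve which starts strictly above the graph of $\varphi$. By Lemma \ref{lem:robust}, after letting $\kappa\to0$,
\[
W^*(x,t)\le U(x,s)+b(t-s)\qquad\text{for }0\le s<t.
\]
If $W$ is continuous, letting $t\downarrow s$ gives $W\le U$, which is (i). For (ii), bound $U(x,s)$ by $u(x,s)+(n+2)\Gamma$ and let $s\uparrow t$, using the continuity of $u$.
\end{proof}

\begin{ex}[The Osgood condition is sharp]\label{ex:osgood}
Let $\omega$ be any concave modulus of continuity with $\int_0^1dz/\omega(z)<\infty$. The function $f(r):=\omega(\dist(r,\Z))$ has modulus $\omega$. Take $H=|p|^2-f(r)$ and $\varphi=0$, and define $\xi$ by $\int_0^{\xi(s)}dr/f(r)=s$. Then both $0$ and $\ep\xi(t/\ep)$ are classical solutions of \eqref{e}. The latter converges to $t\big/\int_0^1dr/f(r)$, which is not zero for $t>0$.
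\end{ex}

\begin{ex}[Discontinuous solutions]\label{ex:shock}
Let $n=1$, $\varphi(x)=x$ and $H=c(r)|p|$, where $c$ is smooth, positive, periodic and nonconstant. By Section \ref{ssec:disl}, the minimal solutions converge to $x-t\max c$. Consider the upper semicontinuous function
\[
W(x,t):=\max\{r\mid r+c(r)t\le x\}.
\]
It lies between $x-t\max c$ and $x-t\min c$, and within distance $1$ of the latter. We check that it is a solution for $\ep=1$. Its rescalings are then solutions of \eqref{e} which converge to $x-t\min c$.

Let $\phi$ touch $W$ from above at $(x_0,t_0)$, and put $r_0=W(x_0,t_0)$. Then $r_0+c(r_0)t_0=x_0$, and $W\ge r_0$ on the half-plane $x\ge r_0+c(r_0)t$. So $\phi_x\ge0$ and $\phi_t+c(r_0)\phi_x=0$ at $(x_0,t_0)$.

Let $\phi$ touch $W_*$ from below at $(x_0,t_0)$, and put $r_0=W_*(x_0,t_0)$. Passing to the limit in the definition of $W$, we find $r+c(r)t_0\ge x_0$ for all $r\ge r_0$, with equality at $r_0$. For $0<t<t_0$ and $r>r_0$, interpolation between times $0$ and $t_0$ gives $r+c(r)t>r_0+c(r_0)t$. Hence $W(r_0+c(r_0)t,t)\le r_0$, and so $\phi_t+c(r_0)|\phi_x|\ge\phi_t+c(r_0)\phi_x\ge0$ at $(x_0,t_0)$.
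\end{ex}

Nonuniqueness of this kind at shocks is a known feature of Ishii's definition; compare \cite{G}.

\subsection{Lipschitz estimates}

\begin{proof}[Proof of Theorem {\rm\ref{thm4}}]
All constants below depend only on $H$ and $\ell$. Fix $(x,t)$ with $t>0$, and put $T:=\min\{t,1\}$. From an optimal curve for $U(x,t)$ take a final arc that starts at a point $(x_0,t-T,r_0)\in\epi U$. Normalize it on $[0,\sigma_0]$, and write $\dot X=(v,\tau,w)$.

\smallskip\noindent
\textbf{Step 1: the arc is short.} We have
\[
U(x,t)-r_0\le U(x,t)-U(x_0,t-T)\le\ell|x-x_0|+CT.
\]
For $t\le1$ this follows from \eqref{short}, and for $t>1$ from \eqref{rate} and Lemma \ref{lem:eff}. Comparing with \eqref{super} for $R=\ell+1$, we get $|x-x_0|\le CT$. Hence
\[
\sigma_0=U(x,t)-r_0+(2\mu+1)T\le C_1T.
\]
Let $A:=\{\sigma\mid\tau(\sigma)\ge1/(2C_1)\}$. Since $\int_0^{\sigma_0}\tau=T$, we have $\int_A\tau\ge T/2$. By \eqref{lambda}, $|v|/\tau\le2C_1$ on $A$.

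\smallskip\noindent
\textbf{Step 2: speeding up.} For $0<h\le T/4$, set
\[
\beta:=h\Big/\int_A\tau\le\frac{2h}T\le\frac12,\qquad\tilde\tau:=(1-\beta\mathbf 1_A)\tau.
\]
By superlinearity, $L$ is bounded for bounded velocities. By convexity, it is locally Lipschitz in the velocity, uniformly in the other variables. So there is $C_2$ such that, wherever $\tau>0$,
\[
\tilde\tau L(Y,v/\tilde\tau)\le\tau L(Y,v/\tau)+C_2\beta\qquad\text{for all }Y\in\R^{n+2}.
\]
Let $\eta$ solve $\dot\eta=2K(h+\eta)+C_2\beta$ with $\eta(0)=0$. Let $\tilde X$ be the curve with $\tilde X(0)=X(0)$ and derivative $(v,\tilde\tau,w+\dot\eta)$. The curves $X$ and $\tilde X$ have the same spatial component, their times differ by at most $h$, and their heights differ by $\eta$. Where $\tau>0$, we have $-\mu\tau\le\tau L(X,v/\tau)\le w$, and so $\tau(1+|L(X,v/\tau)|)\le2$ by \eqref{lambda}. Thus (H6) gives
\[
\tilde\tau L(\tilde X,v/\tilde\tau)\le w+2K(h+\eta)+C_2\beta=w+\dot\eta.
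\]
Where $\tau=0$, the derivative of $\tilde X$ is vertical. Hence $\tilde X$ is admissible. It ends at $(x,t-h,U(x,t)+\eta(\sigma_0))$, and
\[
\eta(\sigma_0)\le e^{2KC_1}C_1T(2Kh+C_2\beta)\le Ch.
\]
We conclude that $U(x,t-h)\le U(x,t)+Ch$.

\smallskip\noindent
\textbf{Step 3: conclusion.} Subdividing, we obtain $U(x,s)\le U(x,t)+C(t-s)$ for $0<s<t$, and \eqref{short} covers $s=0$. Segments with displacement in $\cC_0$ give
\[
U(x',t+h)\le U(x,t)+bh\qquad\text{whenever }|x'-x|\le ah.
\]
These two inequalities show that $U$ is Lipschitz continuous, with a constant depending only on $H$ and $\ell$.

Finally, take $\varphi(y)=p\cdot y$, so that $u(y,s)=p\cdot y-\ol H(p)s$. For $k\in\N$, the functions $U(y,s+k)+\lfloor k\ol H(p)\rfloor$ solve the equation for $s>-k$. They are equi-Lipschitz, and by \eqref{rate} they stay within $(n+2)\Gamma+1$ of $p\cdot y-\ol H(p)s$. A subsequence converges locally uniformly to a solution $U_\infty$ on $\R^n\times\R$. Then $\chi:=U_\infty-p\cdot y+\ol H(p)s$ is a bounded Lipschitz solution of \eqref{cell}.
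\end{proof}

\begin{ex}[Superlinearity is needed]\label{ex:lip}
Let $n=1$, $H=|p|-\sin(2\pi r)$ and $\varphi(x)=x$. If $\Phi_s$ is the flow of $\dot r=\sin(2\pi r)$, then $\ep\Phi_{t/\ep}((x-t)/\ep)$ is a classical solution of \eqref{e}. By Theorem \ref{thm3}(i) it equals $u^\ep$. Thus $u^\ep_x(t,t)=e^{2\pi t/\ep}$, although the rate \eqref{rate} holds.
\end{ex}

\end{document}
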